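# A sharp Bishop–Gromov inequality for graphs satisfying CD(0,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Münch, and Pajot and Russ, proved that the Bakry–Émery condition $CD(0,n)$ implies volume doubling on graphs, with a constant depending on $n$ and on an ellipticity constant $\alpha$. We strengthen doubling to a Bishop–Gromov inequality with the optimal exponent $n$. It needs no ellipticity and no bound on the measure or on the number of neighbours. Its error term depends only on $n$ and on the ratio of the jump size to the radius, and is optimal up to a logarithm. We also show that the best constant in the Pajot–Russ theorem is $\exp(\Theta(n\log^2(1/\alpha)))$ for $n\ge6$ and $\alpha\le1/16$.

## 1. Introduction

### Setting

A *graph* is a countable set $X$ with at least two points, rates $q(x,y)\ge0$, and a measure $m>0$ such that $m(x)q(x,y)=m(y)q(y,x)$. Write $x\sim y$ if $q(x,y)>0$. All graphs are connected and locally finite, and satisfy $\sup_x\sum_yq(x,y)<\infty$. The value of this supremum does not enter Theorem A.

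With $\nabla f=\nabla_{xy}f=f(y)-f(x)$, put
$$\Delta f(x)=\sum_yq(x,y)\nabla f,\qquad \Gamma(f,g)(x)=\frac12\sum_yq(x,y)\nabla f\,\nabla g .$$
Let $\Gamma f=\Gamma(f,f)$, $\Gamma_2f=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)$ and $P_t=e^{t\Delta}$. For real $n\ge1$, the condition $CD(0,n)$ means that $\Gamma_2f\ge(\Delta f)^2/n$ for all $f$.

The graph is *$\alpha$-elliptic* if $q$ is a Markov kernel (loops are allowed) and $q(x,y)\ge\alpha$ whenever $x\sim y$. This is the "bounded geometry" of [PR].

Besides the combinatorial distance $d$, we use the intrinsic distance of $\Gamma$ (see [Da, LMP]) and its *jump size*:
$$\rho(x,y)=\sup\{f(y)-f(x):\Gamma f\le1\},\qquad s=\sup_{x\sim y}\rho(x,y).$$
On a Riemannian manifold the first formula gives the geodesic distance. We write $V_\rho(x,r)$ and $V_d(x,r)$ for the measures of closed balls. Testing with a multiple of $d(x,\cdot)$ shows that $\rho$-balls are finite. On an $\alpha$-elliptic graph, $\Gamma d(x,\cdot)\le\frac12$, and $\alpha(\nabla f)^2\le2\Gamma f$ on edges. Hence
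$$\sqrt2\,d\le\rho\le\sqrt{2/\alpha}\;d. \tag{1.1}$$

### Previous results

* Münch [M] for finite graphs, and Pajot and Russ [PR] in general, proved that $\alpha$-elliptic $CD(0,n)$ graphs satisfy $V_d(x,2r)\le C(n,\alpha)V_d(x,r)$. The proof in [PR] gives a growth exponent $O(n\log(2n/\alpha))$. The doubling constant it gives for all radii exceeds $e^{n/\sqrt\alpha}$.
* Under $CD(0,\infty)$, doubling was proved by Blachar, Pajot and Salez [BPS] for edge-regular graphs, and by Guo, Huang and Huang [GHH] for unweighted graphs of bounded degree.
* Ding, Liu and Zhou [DLZ] extended this to elliptic chains with $\sup m/\inf m<\infty$. For those chains they also obtained the growth exponent $\lfloor\deg_{\max}/2\rfloor$, which is optimal in terms of the degree. Their hypothesis excludes the unbounded measures allowed in [PR], for which that exponent fails (Example 3).
* Bishop–Gromov type comparisons are known for diffusion operators [BQ] and for normalized birth–death chains [HM].

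To my knowledge, no volume comparison with an exponent depending only on $n$ was known for general $CD(0,n)$ graphs.

### New results

**Theorem A.** *For every $n\ge1$ there is $C=C(n)$ with the following property. If a graph satisfies $CD(0,n)$ and $s<\infty$, then for all $x\in X$ and $R\ge r\ge Cs$,*
$$\frac{V_\rho(x,R)}{V_\rho(x,r)}\le\Big(1+C\,\frac sr\log\frac rs\Big)\Big(\frac Rr\Big)^n .$$

In particular, the doubling constant at radius $r$ is at most $2^n+o(1)$ as $r/s\to\infty$. Also, the asymptotic volume ratio $\lim_{r\to\infty}V_\rho(x,r)/r^n$ exists and is finite.

For every $n\ge2$, neither the exponent $n$ nor the constant $2^n$ can be lowered (Example 1), and the error cannot be $o(s/r)$ (Example 2). By (1.1) the theorem covers every graph considered in [PR]. It also covers graphs with unbounded degree and no ellipticity (Example 4).

**Theorem B.** *Let $C_{DV}(n,\alpha)$ be the supremum of $V_d(x,2r)/V_d(x,r)$ over all $\alpha$-elliptic $CD(0,n)$ graphs, all $x$ and all $r>0$. Then*
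$$\log C_{DV}(n,\alpha)\le2n\Big(2+\log\frac2\alpha\Big)^2 .$$
*If $n\ge6$ and $\alpha\le1/16$, then also*
$$\log C_{DV}(n,\alpha)\ge\frac n{256}\log^2\frac1\alpha .$$

**Corollary C.** *On an $\alpha$-elliptic $CD(0,n)$ graph,*
$$V_d(x,R)\le2\alpha^{-n/2}(R/r)^n\,V_d(x,r)\qquad\text{for }R\ge r\ge C(n)\alpha^{-1/2}.$$
*Moreover $V_d(x,R)\le C(n,\alpha)(R/r)^nV_d(x,r)$ for all $R\ge r\ge1$.*

I do not know whether the logarithm in Theorem A is needed. In the last inequality of Corollary C, where the constant may depend on $\alpha$, I show only that the best exponent lies in $[n-1,n]$ for $n\ge2$.

### Method

We use Münch's equation $\partial_tu=\Delta u+\Gamma u$ and his Li–Yau inequality. The Harnack inequalities of [M, PR] are proved edge by edge, which loses a factor depending on $\alpha$. We use instead the fact that a soft maximum does not increase $\Gamma$. This gives a Harnack inequality with the exact dependence on $\rho$. Combined with a reverse Li–Yau inequality, it recovers $\rho^2$ from the flow, as in Varadhan's formula, and yields a Laplacian comparison with the sharp constant. Theorem B has a separate proof, by entropy.

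**Conventions for Sections 2–6.** We assume $CD(0,n)$. Multiplying $q$ by $s^2$ preserves this condition and divides $\rho$ by $s$, so we assume $s=1$. Thus
$$\Gamma f\le\lambda^2\quad\Longrightarrow\quad |f(y)-f(x)|\le\lambda\rho(x,y),\ \text{ and }\ |\nabla f|\le\lambda\text{ on edges}.$$
The supremum defining $\rho$ is attained, by pointwise compactness. Truncating a function does not increase $\Gamma$. The letter $C$ denotes positive constants depending only on $n$, which may change from line to line. "$T$ large" means $T\ge T_0(n)$.

## 2. Two elementary lemmas

**Lemma 1 (maximum principle).** *Let $L_tf(x)=\sum_yc_t(x,y)\nabla_{xy}f$, where $c_t\ge0$ and $\sum_yc_t(x,y)\le D<\infty$. Let $W\in C^1([t_0,t_1];\ell^\infty)$ satisfy $W_{t_0}\le0$, and $(\partial_t-L_t)W\le0$ wherever $W>0$. Then $W\le0$.*

*Proof.* Let $S(t)=\sup_x\max(W_t(x),0)$. Where $W>0$ we have $\partial_tW\le DS(t)$. Hence $S(t)\le D\int_{t_0}^tS$, and Gronwall's lemma gives $S=0$. ∎

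**Lemma 2 (soft maximum).** *Let $\nu$ be a probability measure, and let $(f_i)$ be a uniformly bounded measurable family of functions with $|\nabla f_i|\le1$ on edges. Put*
$$F=\log\int e^{f_i}\,\nu(di),\qquad \nu_z(di)=e^{f_i(z)-F(z)}\nu(di).$$
*Then, at every vertex $z$,*
$$\Gamma F\le\int\Gamma f_i\,d\nu_z,\qquad \Delta F\ge\int\Delta f_i\,d\nu_z,\qquad 2\Delta F+\Gamma F\ge\int(2\Delta f_i+\Gamma f_i)\,d\nu_z .$$
*Also $|\nabla F|\le1$ on edges.*

*Proof.* For $y\sim z$ we have $e^{\nabla_{zy}F}=\int e^{\nabla_{zy}f_i}\,d\nu_z$, and the integrand lies in $[1/e,e]$. This proves the last claim. On that interval:

* $\frac12\log^2\xi$ is convex, with second derivative $(1-\log\xi)/\xi^2$;
* $\log\xi$ is concave;
* $2\log\xi+\frac12\log^2\xi$ is concave, with second derivative $-(1+\log\xi)/\xi^2$.

Apply Jensen's inequality to each function, multiply by $q(z,y)$, and sum over $y$. ∎

## 3. The modified heat equation

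In the next proposition, the gradient bound and parts (a), (d), (e) follow [M, PR]. We include their proofs because we do not assume ellipticity. Part (b) is the reverse Li–Yau inequality.

**Proposition 3.** *Let $u_0$ be bounded, with $\Gamma u_0\le\lambda^2$ and $0\le\lambda\le\frac12$. Then $\partial_tu=\Delta u+\Gamma u$ has a unique solution in $C^1([0,\infty);\ell^\infty)$ starting from $u_0$. It satisfies $\Gamma u_t\le\lambda^2$ and the following.*

(a) $\Delta u_t\ge-n/(2t)$.

(b) $\partial_tu_t\le\lambda^2+2n/t$.

(c) $-C\log(2+t)\le u_t-u_0\le\lambda^2t+C\log(2+t)$.

(d) *If $\tilde u$ is another such solution, possibly with a different $\lambda$, and $u_0\le\tilde u_0$, then $u_t\le\tilde u_t$. In particular $\inf u_0\le u_t\le\sup u_0$.*

(e) $e^{2u_t}\le P_te^{2u_0}$.

*Proof.* The map $u\mapsto\Delta u+\Gamma u$ is a continuous polynomial on $\ell^\infty$, so there is a unique maximal solution. Put
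$$L_tf=\Delta f+2\Gamma(u_t,f)=\sum_yq(\cdot,y)(1+\nabla u_t)\nabla f .$$
The equation and the definition of $\Gamma_2$ give
$$(\partial_t-L_t)\Gamma u=-2\Gamma_2u,\qquad(\partial_t-L_t)\Delta u=2\Gamma_2u. \tag{3.1}$$
As long as $\Gamma u\le1$, the coefficients of $L_t$ are nonnegative, and Lemma 1 gives $\Gamma u\le\lambda^2\le\frac14$. Since $\|\Gamma u_t\|_\infty$ is continuous, this bound holds throughout the interval of existence. Hence $\Delta u$ and $\partial_tu$ are uniformly bounded, and the solution is global.

Put $G=\lambda^2-\Gamma u\ge0$, so that $(\partial_t-L_t)G=2\Gamma_2u$. In (a)–(c) we apply Lemma 1 to functions $W$ that are negative for all small $t>0$, because $\Delta u$ is bounded.

(a) Let $W=-\Delta u-n/(2t)$. Where $W>0$,
$$(\partial_t-L_t)W\le-\frac2n(\Delta u)^2+\frac n{2t^2}\le0 .$$

(b) For $\xi\ge0$ let
$$\varphi(t,\xi)=\frac{2n}t-\frac{n^2}{t(n+t\xi)} .$$
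Then $n/t\le\varphi\le2n/t$, $\partial_t\varphi\ge-2n/t^2$ and $\partial_\xi\varphi=n^2/(n+t\xi)^2$. Since $\varphi$ is concave in $\xi$, we have $L_t[\varphi(t,G)]\le\partial_\xi\varphi(t,G)\,L_tG$. So $W=\Delta u-G-\varphi(t,G)$ satisfies
$$(\partial_t-L_t)W\le\frac{2n}{t^2}-\frac{n^2}{(n+tG)^2}\cdot\frac2n(\Delta u)^2 .$$
Where $W>0$ we have $\Delta u>(n+tG)/t$, and the right side is negative. Therefore $\partial_tu-\lambda^2=\Delta u-G\le2n/t$.

(c) Fix $a>0$ and let $W=\pm\Delta u-(1+a)G-n/(2at)$. Where $W>0$ we have $|\Delta u|>n/(2at)$, so
$$(\partial_t-L_t)W\le-2a\Gamma_2u+\frac n{2at^2}\le0 .$$
Thus $|\Delta u_t|\le(1+a)\lambda^2+n/(2at)$ for all $a,t>0$. Taking $a=t^{-1/2}$ gives $|\partial_tu|\le Ct^{-1/2}$ for $t\le1$. For $t\ge1$ use $-n/(2t)\le\partial_tu\le\lambda^2+2n/t$, from (a) and (b). Now integrate in time.

(d) The function $W=u-\tilde u$ solves
$$\partial_tW=\sum_yq(\cdot,y)\big(1+\tfrac12\nabla u+\tfrac12\nabla\tilde u\big)\nabla W,$$
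so Lemma 1 applies. Constants are solutions.

(e) Since $0\le1+\nabla u\le e^{\nabla u}$,
$$\partial_te^{2u}=e^{2u}\sum_yq(\cdot,y)\big((1+\nabla u)^2-1\big)\le\Delta e^{2u}.$$
Apply Lemma 1 to $e^{2u_t}-P_te^{2u_0}$. ∎

For $\mu>0$, let $\gamma_\mu$ be the probability measure on $(0,\infty)$ with density proportional to $t^{n/2}e^{-\mu^2t}$.

**Proposition 4 (Harnack inequality).** *Let $u$ be as in Proposition 3, and let $U=\log\int e^{u_t}\gamma_\mu(dt)$. Then $\Gamma U\le\mu^2$. Consequently, for all $x,y$,*
$$\log\int e^{u_t(y)}\gamma_\mu(dt)\ge u_0(x)-\mu\rho(x,y)-C\log(2+1/\mu). \tag{3.2}$$

*Proof.* Apply Lemma 2 with $\nu=\gamma_\mu$. The density $k(t)$ of $\nu_z$ is proportional to $t^{n/2}e^{u_t(z)-\mu^2t}$, and vanishes at $0$ and at $\infty$. By Proposition 3(a),
$$\Gamma u_t(z)\le\partial_tu_t(z)+\frac n{2t}=\frac{k'(t)}{k(t)}+\mu^2 .$$
Integrating against $k$ gives $\Gamma U(z)\le\mu^2$. Hence $U(y)\ge U(x)-\mu\rho(x,y)$.

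The mean of $\gamma_\mu$ is $(n/2+1)\mu^{-2}$. So Jensen's inequality and Proposition 3(c) give
$$U(x)\ge u_0(x)-C\log\big(2+(n/2+1)\mu^{-2}\big).$$
This proves (3.2). ∎

Take $\mu=1/T$ in (3.2), and apply the Cauchy–Schwarz inequality and Proposition 3(e). We obtain a constant $C_1=C_1(n)$ such that
$$e^{2u_0(x)}\le T^{C_1}\int P_te^{2u_0}(y)\,\gamma_{1/T}(dt)\qquad\text{if }T\ge2\text{ and }\rho(x,y)\le T. \tag{3.3}$$

## 4. A regularized distance

For the rest of the proof of Theorem A, fix $x$. Write $\rho(y)=\rho(x,y)$, $B(r)=\{\rho\le r\}$ and $V(r)=m(B(r))$.

On a graph, the function $\rho$ need not satisfy $\Gamma\rho\le1$. The next lemma repairs this.

**Lemma 5.** *For $T\ge2$ there is a function $g$ with $\Gamma g\le1$ and $|g-\min(\rho,T)|\le C\log T$.*

*Proof.* Put $N=\lfloor4T^{2C_1}\rfloor+1$ and $\delta=4\log N$. Note that $\delta\le C\log T$.

*Step 1: $B(T)$ does not contain $N$ points at mutual distances at least $\delta$.*

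Suppose $y_1,\dots,y_N$ are such points. For $i<j$ choose $f_{ij}$ with
$$\Gamma f_{ij}\le1,\qquad 0\le f_{ij}\le\rho(y_i,y_j),\qquad f_{ij}(y_i)=0,\qquad f_{ij}(y_j)=\rho(y_i,y_j).$$
Put $f_{ji}=\rho(y_i,y_j)-f_{ij}$, $f_{ii}=0$ and $g_i=\log\sum_je^{f_{ij}}$.

By Lemma 2, $\Gamma g_i\le1$. Also $g_i\ge0$, $g_i(y_i)=\log N$, and $g_i+g_j\ge\delta$ for $i\ne j$. So at each vertex at most one $g_i$ is less than $\delta/2$, and
$$\sum_ie^{-g_i/2}\le1+Ne^{-\delta/4}=2 .$$
Apply (3.3) to $u_0=-g_i/4$ and the pair $(y_i,x)$, and sum over $i$. This gives $N\cdot N^{-1/2}\le2T^{C_1}$, contradicting the choice of $N$.

*Step 2: construction of $g$.*

Let $\{y_j\}$ be a maximal $\delta$-separated subset of $B(T)$. It has fewer than $N$ points. Choose bounded $f_j$ with $\Gamma f_j\le1$, $f_j(x)=0$ and $f_j(y_j)=\rho(y_j)$. Put $\tilde g=\log\sum_je^{f_j}$.

Then $\Gamma\tilde g\le1$ and $\tilde g\le\rho+\log N$. Every point of $B(T)$ is within $\delta$ of some $y_j$, so $\tilde g\ge\rho-2\delta$ on $B(T)$.

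Let $c=T-1-2\delta$. Define $g=\min(\tilde g,c)$ on $B(T)$ and $g=c$ elsewhere. The inner endpoint of an edge leaving $B(T)$ has $\rho>T-1$, so $g=c$ at both ends of such an edge. Hence $\Gamma g\le1$. Finally,
$$-1-2\delta\le g-\min(\rho,T)\le\log N .\qquad∎$$

We will also need a crude volume bound.

**Lemma 6.** *There is $C_2=C_2(n)$ such that $V(T)\le T^{C_2}V(T/8)$ for $T$ large.*

*Proof.* Take $u_0=-g/2$. Then $e^{2u_0(x)}\ge T^{-C}$ and $e^{2u_0}\le T^C(\mathbf 1_{B(T/8)}+e^{-T/8})$. For $T$ large and $y\in B(T)$, (3.3) therefore gives
$$\int P_t\mathbf 1_{B(T/8)}(y)\,\gamma_{1/T}(dt)\ge T^{-C_2}.$$
Multiply by $m(y)$ and sum over $y\in B(T)$, using that $m$ is invariant under $P_t$. ∎

## 5. Laplacian comparison

Put $v=\rho^2/(4T)$ and $A=\{T/8\le\rho\le T/2\}$. The next proposition replaces the Riemannian relations $\Delta\rho^2\le2n$ and $|\nabla\rho|=1$.

**Proposition 7.** *For $T$ large there is a function $w$ with $|\nabla w|\le1$ on edges such that, with $K=C\log T$:*

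1. *$\Delta w\le n/(2T)$ on $X$;*
2. *$w\ge\min(v,T/16)-K$ on $X$, and $|w-v|\le K$ on $A$;*
3. *$\Gamma w-2\Delta w\ge(v-K)/T$ on $A$.*

*Proof.* Let $u$ be the solution with $u_0=-g/2$, where $g$ is given by Lemma 5. Put $\bar\rho=\min(\rho,T/2)$.

*Step 1: an upper bound for $u$.* Given $y$, choose $f$ with $\Gamma f\le1$, $f(x)=0$ and $0\le f\le f(y)=\bar\rho(y)$. Then $f\le\min(\rho,T)$. So $u_0\le-\lambda f+C\log T$ for every $\lambda\in[0,\frac12]$. By Proposition 3(d), and by Proposition 3(c) for the solution starting from $-\lambda f+C\log T$,
$$u_t(y)\le-\lambda\bar\rho(y)+\lambda^2t+C\log(T+t)\qquad(t>0,\ 0\le\lambda\le\tfrac12). \tag{5.1}$$
Taking $\lambda=\bar\rho(y)/(2t)$ gives
$$u_t\le-\frac{\bar\rho^2}{4t}+C\log T\qquad(T\le t\le2T). \tag{5.2}$$

*Step 2: a matching lower bound at some times.* Fix $y\in A$ and let $\mu=\rho(y)/(3T)$, so $\mu\in[\frac1{24},\frac16]$. By (3.2),
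$$\int_0^\infty t^{n/2}e^{\psi(t)}\,dt\ge T^{-C},\qquad\text{where }\psi(t)=u_t(y)-\mu^2t+\mu\rho(y).$$
Apply (5.1) with $\lambda=6\mu/5$ and with $\lambda=4\mu/5$. This gives
$$\psi(t)-C\log(T+t)\le\begin{cases}\mu^2\left(\frac{11}{25}t-\frac35T\right)\le-\frac1{20}\mu^2T,&t\le\frac54T,\\[1mm] \mu^2\left(\frac35T-\frac9{25}t\right)\le-\frac3{175}\mu^2t,&t\ge\frac74T.\end{cases}$$
The contribution of these two ranges to the integral is exponentially small in $T$. So for $T$ large there is $t_y\in[\frac54T,\frac74T]$ with $\psi(t_y)\ge-C\log T$.

We have $\mu^2t-\mu\rho(y)\ge-\rho(y)^2/(4t)$ and $\partial_tu\ge-n/(2t)$. Also, $\rho(y)^2/(4t)$ varies by at most $1$ on $[t_y,t_y+1]$. Therefore
$$u_t(y)\ge-\frac{\rho(y)^2}{4t}-C\log T\qquad(t_y\le t\le t_y+1). \tag{5.3}$$

*Step 3: a soft maximum over time.* For $\theta\in[1,2]$ let $h_\theta=\theta u_{\theta T}$. Put
$$p=\log T\ge1,\qquad \nu(d\theta)=(p+1)(\theta-1)^p\,d\theta,\qquad H=\log\int_1^2e^{h_\theta}\,d\nu,\qquad w=-H .$$
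We have $|\nabla h_\theta|\le1$, and $\Delta h_\theta\ge-n/(2T)$ by Proposition 3(a). Lemma 2 gives $|\nabla w|\le1$ and assertion 1.

By (5.2), $h_\theta\le-\min(v,T/16)+C\log T$ everywhere, and the same bound holds for $H$. For $y\in A$, (5.3) gives $h_\theta(y)\ge-v(y)-C\log T$ on an interval of length $1/T$ inside $[\frac54,2]$. This interval has $\nu$-measure at least $4^{-p}/T\ge T^{-3}$. Hence $H(y)\ge-v(y)-C\log T$, and assertion 2 follows.

It remains to prove assertion 3. At time $t=\theta T$ we have $\theta\,\partial_\theta h_\theta=h_\theta+\theta^2T\,\partial_tu$. So
$$2\Delta h_\theta+\Gamma h_\theta=\theta^2\partial_tu+\theta(2-\theta)\Delta u\ge\frac{\theta\,\partial_\theta h_\theta-h_\theta-n/2}{T}. \tag{5.4}$$
Fix $y\in A$, let $\nu_y$ be as in Lemma 2, and integrate by parts. The boundary term vanishes at $\theta=1$ and is positive at $\theta=2$, so
$$\int\theta\,\partial_\theta h_\theta(y)\,d\nu_y\ge-1-2p\int\frac{d\nu_y}{\theta-1}.$$
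We showed above that $h_\theta(y)-H(y)\le C\log T$. By Hölder's inequality,
$$\int\frac{d\nu_y}{\theta-1}\le\Big(\int\frac{d\nu_y}{(\theta-1)^p}\Big)^{1/p}\le\big((p+1)T^C\big)^{1/p}\le2e^C .$$
Now integrate (5.4) against $\nu_y$. Using $-h_\theta(y)\ge v(y)-C\log T$ and the third inequality of Lemma 2, we get
$$(2\Delta H+\Gamma H)(y)\ge\frac{v(y)-C\log T}{T}.$$
This is assertion 3. ∎

## 6. Proof of Theorem A

Let $r$ be large and $T=8r$. Take $v$, $w$ and $K$ from Proposition 7, and put
$$\varepsilon=\frac{\log T}T,\qquad\beta=\frac n2,\qquad M(c)=m(\{v\le c\}),\qquad\Phi(c)=c^{-\beta}M(c),\qquad\omega(c)=c^{-\beta-1}.$$
Thus $\Phi(R^2/4T)=(4T)^\beta\,V(R)/R^n$.

Let $a=r^2/(4T)=T/256$, let $b\in[a,8a]$, and let $E=\{a<v\le b\}$. Then $E\subset A$, and integration by parts gives
$$\Phi(b)-\Phi(a)=\sum_Em\,v\,\omega(v)-\beta\int_a^b\omega M\,dc. \tag{6.1}$$

*The flux through a level set.* Put $\sigma=\beta/T-\Delta w\ge0$ and $I=[a-K-2,\,b+K+2]$. For $c\in I$ we have $c+K<T/16$, since $T$ is large. By Proposition 7(2), the set $\{w\le c\}$ is contained in the finite set $\{v\le c+K\}$.

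Sum $m\Delta w$ over $\{w\le c\}$. The interior edges cancel by reversibility, leaving
$$J(c):=\sum_{w(y)\le c<w(z)}m(y)q(y,z)\big(w(z)-w(y)\big).$$
Therefore
$$J(c)+\sum_{w\le c}m\sigma=\frac\beta T\,m(\{w\le c\})\le\frac\beta T\,M(c+K)\qquad(c\in I). \tag{6.2}$$

*Integration over the levels.* On $E$ we have $v\ge T/256$. So Proposition 7(3) gives
$$v\le(1+C\varepsilon)\,T\,(\Gamma w+2\sigma)\qquad\text{on }E. \tag{6.3}$$
If $y\in E$ and $|c-w(y)|\le2$, then $c\in I$ and $\omega(v(y))\le(1+C\varepsilon)\omega(c)$.

Write $(\nabla_{yz}w)^2$ as the integral of the constant $|\nabla_{yz}w|$ over the levels $c$ between $w(y)$ and $w(z)$. Each edge occurs at most twice in the following sum, with a factor $\frac12$ each time. Hence
$$\sum_Em\,\omega(v)\,\Gamma w\le(1+C\varepsilon)\int_I\omega J\,dc .$$
Similarly, writing $2=\int_{w(y)}^{w(y)+2}dc$ gives
$$\sum_Em\,\omega(v)\,2\sigma\le(1+C\varepsilon)\int_I\omega(c)\sum_{w\le c}m\sigma\;dc .$$
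Add these two inequalities and use (6.2) and (6.3). Then shift the variable $c$ by $K$, which changes $\omega$ by a factor at most $1+C\varepsilon$. With $K'=2K+2$, the result is
$$\sum_Em\,v\,\omega(v)\le(1+C\varepsilon)\,\beta\int_{a-2}^{b+K'}\omega M\,dc .$$
On this range of integration, $\omega M\le C\,\Phi(b+K')/T$. So (6.1) gives a constant $C_3=C_3(n)$ with
$$\Phi(b)\le\Phi(a)+C_3\,\varepsilon\,\Phi(b+K')\qquad(a\le b\le8a). \tag{6.4}$$

*Removing the last term.* Let $a\le b\le4a$ and $k=\lceil C_2\rceil+2$. For $T$ large, $b+kK'\le8a$ and $C_3\varepsilon\le\frac12$. By Lemma 6,
$$\Phi(b+kK')\le a^{-\beta}V(T)\le T^{C_2}\Phi(a).$$
Iterating (6.4) $k$ times gives
$$\Phi(b)\le\Big(\frac1{1-C_3\varepsilon}+(C_3\varepsilon)^kT^{C_2}\Big)\Phi(a)\le(1+C\varepsilon)\Phi(a).$$
In other words, for $r\ge r_0(n)$ and $r\le R\le2r$,
$$\frac{V(R)}{R^n}\le\Big(1+C\frac{\log r}r\Big)\frac{V(r)}{r^n}.$$
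For general $R$, multiply these inequalities over the radii $2^jr$, and use
$$\sum_{j\ge0}\frac{\log(2^jr)}{2^jr}\le C\frac{\log r}r.$$
This proves Theorem A when $s=1$, and hence in general by scaling. ∎

## 7. The upper bound in Theorem B, and Corollary C

This argument combines two known ideas. Concentration of the logarithm of the heat kernel is due to Salez [S]. The use of entropy and a log-Harnack inequality to compare volumes on graphs is due to [DLZ]. Here the finite dimension replaces their bound on the measure, and a suitable initial law keeps all losses logarithmic in $\alpha$.

Let the graph be $\alpha$-elliptic, with Markov operator $P=\mathrm{Id}+\Delta$. We no longer normalize $s$. We use the standard inequalities
$$\Gamma P_tf+\frac{2t}n(P_t\Delta f)^2\le P_t\Gamma f,\qquad P_tf^2-(P_tf)^2\le2tP_t\Gamma f. \tag{7.1}$$
For bounded $f$ they follow by integrating, over $\tau\in[0,t]$, the relations
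$$\partial_\tau P_\tau\Gamma P_{t-\tau}f=2P_\tau\Gamma_2P_{t-\tau}f\ge\tfrac2n(P_t\Delta f)^2,$$
$$\partial_\tau P_\tau(P_{t-\tau}f)^2=2P_\tau\Gamma P_{t-\tau}f\le2P_t\Gamma f .$$
They extend to $d$-Lipschitz $f$ by truncation and dominated convergence, since the number of jumps up to time $t$ is Poisson.

Fix $x$ and $r>0$, and put
$$\ell=\log\frac2\alpha,\qquad\kappa=1+\frac\ell2,\qquad Q=\sum_{k\ge0}2^{-k-1}P^k,\qquad h_t=\frac{P_tQ\mathbf 1_x}{m(x)},\qquad g_t=\log h_t .$$
By reversibility, $\pi_t=h_tm$ is the probability measure $P_tQ(x,\cdot)$. Since $Q\ge\frac12\mathrm{Id}$ entrywise, $P_t(x,\cdot)\le2\pi_t$.

Since $PQ\le2Q$, we have $Ph_t\le2h_t$. This gives $|\nabla g_t|\le\ell$ on edges and $|\partial_tg_t|\le1$. These bounds, and the finite moments of $d(x,\cdot)$, justify the differentiations and exchanges of sums below.

The elementary inequality $e^\xi-1-\xi\ge\xi^2/(2+|\xi|)$ gives
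$$\partial_tg_t-\Delta g_t=\sum_yq(\cdot,y)\big(e^{\nabla g_t}-1-\nabla g_t\big)\ge\frac{\Gamma g_t}\kappa. \tag{7.2}$$

*Step 1: entropy growth.* Let $S(t)=-\pi_t(g_t)$. We have $\pi_t(\partial_tg_t)=0$. So reversibility and (7.2) give
$$S'=-\pi_t(\Delta g_t)\ge\pi_t(\Gamma g_t)/\kappa .$$
Averaging the first inequality in (7.1) against $Q(x,\cdot)$ gives $(S')^2\le\frac n{2t}\pi_t(\Gamma g_t)$. Hence
$$S'(t)\le\frac{n\kappa}{2t},\qquad\pi_t(\Gamma g_t)\le\frac{n\kappa^2}{2t}. \tag{7.3}$$
The kernel $Q$ takes one step on average, so $|Qg_t-g_t|\le\ell$. Therefore
$$|S(t)+P_tg_t(x)|\le\ell. \tag{7.4}$$

*Step 2: the small ball.* By (7.1), $f=d(x,\cdot)$ satisfies $|P_t\Delta f|\le\sqrt{n/4t}$, and so $P_tf(x)\le\sqrt{nt}$. At $t_1=r^2/(4n)$, the law $P_{t_1}(x,\cdot)$ therefore gives mass at least $\frac12$ to the $d$-ball of radius $r$.

The part of this ball where $h_{t_1}<1/(8V_d(x,r))$ has mass at most $\frac14$ under this law. So $g_{t_1}\ge-\log(8V_d(x,r))$ with probability at least $\frac14$.

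By (7.1) and (7.3), the variance of $g_{t_1}$ under this law is at most $4t_1\pi_{t_1}(\Gamma g_{t_1})\le2n\kappa^2$. Chebyshev's inequality and (7.4) give
$$S(t_1)\le\log V_d(x,r)+\log8+2\kappa\sqrt{2n}+\ell. \tag{7.5}$$

*Step 3: the large ball.* For $0\le\tau\le t$ let $F_\tau=P_{t-\tau}g_{t+\tau}$. By (7.1) and (7.2), $\partial_\tau F\ge\Gamma F/\kappa\ge0$.

Let $y\sim z$ and $\tau_0<\tau_1$, and put $\phi(\tau)=F_{\tau_0}(y)-F_\tau(z)$. If $\phi(\tau_1)>0$, then $F_\tau(y)-F_\tau(z)\ge\phi(\tau)>0$ on $[\tau_0,\tau_1]$, and so $-\phi'\ge\alpha\phi^2/(2\kappa)$. In all cases, therefore,
$$\phi(\tau_1)\le\frac{2\kappa}{\alpha(\tau_1-\tau_0)}.$$
Summing along a geodesic with equal time steps gives, for every $y$,
$$g_{2t}(y)=F_t(y)\ge P_tg_t(x)-\frac{2\kappa\,d(x,y)^2}{\alpha t}.$$
Take $t=t_2=16r^2/(\alpha n)$. Since $\sum m\,e^{g_{2t}}=1$, this and (7.4) give
$$\log V_d(x,2r)\le S(t_2)+\ell+\frac{n\kappa}2. \tag{7.6}$$

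*Conclusion.* By (7.3), $S(t_2)-S(t_1)\le\frac{n\kappa}2\log(64/\alpha)$. Combining this with (7.5) and (7.6), and using $\kappa>4/3$,
$$\log\frac{V_d(x,2r)}{V_d(x,r)}\le\frac{n\kappa}2(1+\log32+\ell)+2\ell+\log8+2\kappa\sqrt{2n}\le2n\kappa^2+7n\kappa\le8n\kappa^2 .$$
This is the upper bound in Theorem B. ∎

**Proof of Corollary C.** By (1.1),
$$V_d(x,R)\le V_\rho\big(x,\sqrt{2/\alpha}\,R\big),\qquad V_d(x,r)\ge V_\rho(x,\sqrt2\,r),\qquad \sqrt2\,r/s\ge r\sqrt\alpha .$$
If $r\sqrt\alpha\ge C(n)$, Theorem A applies with a prefactor at most $2$. This gives the first claim. For smaller $r\ge1$, first apply Theorem B a number of times bounded in terms of $n$ and $\alpha$. ∎

## 8. Sharpness

Consider a birth–death chain with rates $a_k=q(k,k+1)$ and $b_k=q(k,k-1)$. At a vertex $k$, write $a,b$ for the rates at $k$ and $a_\pm,b_\pm$ for those at $k\pm1$. Let $\eta',\eta,\xi,\xi'$ be the four successive increments of $f$ from $k-2$ to $k+2$. Then $\Delta f(k)=a\xi-b\eta$, and direct expansion gives (compare [HM])
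$$\begin{aligned}4\Gamma_2f(k)={}&aa_+(\xi'-\xi)^2+bb_-(\eta'-\eta)^2+2ab(\xi-\eta)^2\\&+a\big(a-a_++3(b_+-b)\big)\xi^2+b\big(b-b_-+3(a_--a)\big)\eta^2 .\end{aligned} \tag{8.1}$$

**The lower bound in Theorem B.** Let $n\ge6$ and $\alpha\le1/16$. Put
$$L=\log(1/\alpha),\qquad\theta=e^{-16/n},\qquad N=\lfloor nL/64\rfloor+1 .$$
On $\{0,\dots,N\}$, take $a_k=\theta^k/2$ for $k<N$ and $b_k=\alpha$ for $k>0$. Put the remaining mass on loops. For $k<N$ we have $a_k\ge\frac12e^{-L/4}\ge\sqrt\alpha$, and the chain is $\alpha$-elliptic.

The quantity $n(1-\theta)$ increases with $n$ and exceeds $16/3$ at $n=6$. So (8.1) gives
$$4\Gamma_2f\ge(1-\theta)(a^2\xi^2+3b^2\eta^2)\ge\tfrac34(1-\theta)(a\xi-b\eta)^2\ge\tfrac4n(\Delta f)^2 .$$
Thus $CD(0,n)$ holds.

For $k<N$ we have $m(k+1)\ge\alpha^{-1/2}m(k)$, and hence $V_d(0,k+1)\ge\alpha^{-1/2}V_d(0,k)$. It follows that
$$\frac{V_d(0,N)}{V_d(0,N/2)}\ge\alpha^{-N/4}\ge e^{nL^2/256}.\qquad∎$$

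**Example 1 (the exponent in Theorem A is optimal).** Let $n\ge2$ and $\beta=n/2$. On $\{0,\dots,N\}$, take $a_k=k+\beta$ for $k<N$, and $b_k=k$. For $k<N$, (8.1) gives
$$4\Gamma_2f\ge2a\xi^2-2b\eta^2+2ab(\xi-\eta)^2=\frac2\beta(a\xi-b\eta)^2+2ab\Big(1-\frac1\beta\Big)(\xi-\eta)^2 .$$
At $k=N$ it gives $4\Gamma_2f\ge3b^2\eta^2$. So $CD(0,n)$ holds.

We have $\rho(k,k+1)\le\sqrt{2/(k+1)}$, and the function $\sqrt k$ has $\Gamma\le\beta$. Hence
$$s\le\sqrt2,\qquad\sqrt{k/\beta}\le\rho(0,k)\le\sqrt{8k}.$$
Also $m(k)=\prod_{j<k}\frac{j+\beta}{j+1}\asymp(k+1)^{\beta-1}$. Therefore $V_\rho(0,r)\asymp r^n$ for $1\le r\le\sqrt N$, with constants depending only on $n$.

Letting $N\to\infty$ shows that no smaller exponent is possible in Theorem A, even with an extra factor $C(n)$. By iteration, no large-scale doubling constant below $2^n$ is possible either. After rescaling $q$ and adding loops, each of these graphs has bounded geometry in the sense of [PR].

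**Example 2 (the error term).** By (8.1), $\mathbb Z$ with rates $\frac12$ satisfies $CD(0,2)$, and hence $CD(0,n)$ for $n\ge2$. With counting measure, $V_\rho(0,r)$ is integer-valued and comparable to $r$ for $r\ge1$. So it has jumps of relative size at least $c/r$ at arbitrarily large radii. Taking $r$ and $R$ just below and just above such a jump shows that the error in Theorem A cannot be $o(s/r)$.

**Example 3 (fixed ellipticity; compare [HM]).** Let $n>2$, $\lambda=n/2-1$ and $j=k+\lambda$. On $\{0,1,2,\dots\}$, take
$$a_k=\frac{j+\lambda}{2j},\qquad b_k=\frac{j-\lambda}{2j}.$$
This chain is $\frac1n$-elliptic and has maximal degree $2$. By (8.1),
$$\Gamma_2f(k)\ge\mathcal Q(\xi,\eta):=\frac{\lambda a\,\xi^2}{2j(j+1)}+\frac{\lambda b\,\eta^2}{2j(j-1)}+\frac{ab}2(\xi-\eta)^2,$$
where the middle term is omitted at $k=0$.

The $\mathcal Q$-inner product of $(\xi,\eta)$ with $(2j+2,2j-2)$ is $a\xi-b\eta$, and $\mathcal Q(2j+2,2j-2)=n$. The Cauchy–Schwarz inequality gives $CD(0,n)$.

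Here $m(k)\asymp(k+1)^{n-2}$, so $V_d(0,R)\asymp R^{n-1}$. The exponent in Corollary C therefore cannot be less than $n-1$. For $n=2$, the same follows from Example 2.

**Example 4 (no ellipticity).** Let $\bar q$ be the walk on $\mathbb Z$ with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Replace each $k$ by a nonempty finite set $X_k$ of arbitrary size. For $x\in X_k$ and $y\in X_l$, put $q(x,y)=\bar q(k,l)/|X_l|$ and $m(x)=1/|X_k|$.

Let $\bar f(k)$ be the mean of $f$ on $X_k$, let $\phi=\bar\Delta\bar f$, and let $c=f(x)-\bar f(k)$. By (8.1),
$$\Lambda:=\bar\Gamma_2\bar f(k)=\tfrac14\big(\phi(k-1)^2+2\phi(k)^2+\phi(k+1)^2\big)\ge(\bar\Delta\phi(k))^2 .$$
If $Y,Z$ are the first two steps of the walk from $x$, the Bochner identity [PR, Theorem 3.2] reads
$$\Gamma_2f(x)=\tfrac14\mathbb E\big(f(Z)-2f(Y)+f(x)\big)^2-\tfrac12\operatorname{Var}f(Y).$$
Given the sets containing them, $Y$ and $Z$ are independent and uniform. Conditioning on these sets gives
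$$\Gamma_2f(x)\ge\Lambda+\frac c2\bar\Delta\phi(k)+\frac{c^2}4\ge\frac\Lambda2+\frac{c^2}8\ge\frac{(\phi(k)-c)^2}{12}=\frac{(\Delta f(x))^2}{12}.$$
If $\Gamma f\le1$, then $|f(x)-\bar f(l)|\le\sqrt8$ for $|l-k|\le1$. So $s\le6$.

Thus Theorem A applies with $n=12$, although the degrees may be unbounded and the transition probabilities arbitrarily small. Moreover $V_\rho(x,1)=1/|X_k|$ while $V_\rho(x,6)\ge3$. So the restriction $r\ge Cs$ in Theorem A cannot be omitted.
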